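\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the sharp dimension bound for graphs of
H\"older and Besov functions on $d$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carvalho and Caetano proved that $\min\{d+1-s,d/s\}$ is the sharp upper
bound for the Hausdorff dimension of the graph of a continuous function of
H\"older or Besov smoothness $s\in(0,1]$ (with integrability $p\geq1$) on a
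$d$-set. A short proof of the complete result is given. One explicit box is
placed over each dyadic cube, and every point of the graph is seen to lie in
infinitely many of these boxes. Slicing them at two different heights gives
the two terms of the minimum.
\end{abstract}

\section{Introduction}

How large can the graph of a continuous function be, given its smoothness
$s$ and the dimension $d$ of its domain? For H\"older functions the answer,
in terms of Hausdorff dimension, is $\min\{d+1-s,d/s\}$; it goes back to
Kahane \cite[Chapters 10 and 18]{Kah}. Roueff \cite[Theorem 4.8]{Rou} (see
also \cite{Rou03}) showed that on cubes of $\Rn$ the bound $n+1-s$ persists
for continuous functions in Besov spaces with integrability $p\geq1$.
Carvalho and Caetano \cite{CC} then obtained the sharp bound
$\min\{d+1-s,d/s\}$ for such spaces on any $d$-set. More recently, De Lellis,
Chang and Mayboroda \cite{DCM} proved that, for $0<s<1$ and $1\le p<\infty$,
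the graph of a $W^{s,p}$ function on an open subset of $\Rn$, taken over its
Lebesgue points, has zero $(n+1-s)$-dimensional measure. That endpoint
statement is not addressed here.

The purpose of this note is to give a short proof of the main results of
\cite{CC}, for all the parameters allowed there. The difficult part is the
upper bound in Besov spaces. In \cite{CC} the function is first extended to
a continuous Besov function on $\Rn$ by a Whitney construction. Coverings of
the graphs of its wavelet partial sums are then built recursively by Roueff's
aggregation method, and the cases $s>d$ and $s=1$ receive separate arguments.
The proof in \cite{DCM} goes through Frostman's lemma, a capacity estimate
obtained by Besov duality, truncation and rescaling.

None of these steps is needed below. Let $f_Q$ be the mean of $f$ near a
dyadic cube $Q$ of side $2^{-j}$, and let $Q'$ be the parent of $Q$. We
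consider the boxes
\begin{equation}\label{eq:box}
R_Q:=Q\times\{z\in\R:\ |z-f_{Q'}|\leq j^2\,|f_Q-f_{Q'}|\}.
\end{equation}
The boxes of a single generation need not cover the graph. However, a
sequence cannot converge if its steps are eventually smaller than $j^{-2}$
times its distance to the limit. Hence each point of the graph lies in a box
of generation $j$ for infinitely many $j$, and this is enough for Hausdorff
dimension. The Besov condition serves only to bound the sum of the heights of
the boxes in each generation.

The principle of charging each scale only for what changes at that scale is
Roueff's, and our estimate for a single wavelet parallels a count made in
\cite{CC}. Comparing means over nested cubes is a standard device in the
study of Lebesgue points, and Lemma \ref{lem:seq} is a variant of Dini's
theorem on the remainders of a convergent series. For sharpness we use, as
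\cite{CC} does, Hunt's random Weierstrass function and his density estimate
\cite{Hunt}. The saving in that part is more modest: one elementary
inequality replaces the two separate energy computations found in \cite{CC}
and, for fractional Brownian motion, in \cite{BH}.

The results quoted without proof are the energy criterion for Hausdorff
dimension and the standard facts that accompany the definition of the spaces.
They are stated in Section 2. Subsection \ref{sub:spaces} is used only for
the Besov case.

\section{Preliminaries}

We write $B_r(x)$ for a closed ball in $\Rn$, $\Gamma(f)$ for the graph of
$f$ and $\dim_H$ for Hausdorff dimension. The relation $a\lesssim b$ stands
for $a\leq cb$, with $c$ independent of the scales, cubes, wavelets and
points involved, and $a\approx b$ for $a\lesssim b\lesssim a$.

\subsection{Dimensions, sets and means}

\begin{rem}\label{rem:dim}
Let $t>0$. We estimate dimensions in two standard ways.

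(a) If $\sum_i(\diam U_i)^t<\infty$ and each point of $E$ lies in $U_i$ for
infinitely many $i$, then $\dim_HE\leq t$. Indeed, every tail of the sequence
$(U_i)$ covers $E$.

(b) If a compact set $E$ carries a nonzero finite Borel measure $\nu$ with
$\iint|x-y|^{-t}\,d\nu(x)\,d\nu(y)<\infty$, then $\dim_HE\geq t$
\cite[Theorem 4.13]{Fal}.
\end{rem}

\begin{defn}
Let $0<d\leq n$. A nonempty compact set $K\subset\Rn$ is a \emph{$d$-set} if
it is the support of a finite Borel measure $\mu$ such that
$\mu(B_r(x))\approx r^d$ for $x\in K$ and $0<r\leq1$. For $0<s\leq1$, the
H\"older space $\mathcal{C}^s(K)$ consists of the real functions with
$|f(x)-f(y)|\lesssim|x-y|^s$ on $K$.
\end{defn}

From now on $K$ and $\mu$ are fixed. Every Borel set of diameter at most $r$
has measure $\lesssim r^d$, for any $r>0$. Summing over the shells
$2^{-k-1}<|x-y|\leq2^{-k}$ therefore gives
\begin{equation}\label{eq:energy}
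\iint|x-y|^{-a}\,d\mu(x)\,d\mu(y)<\infty,\qquad 0<a<d.
\end{equation}
In particular, $\dim_HK\geq d$.

For $j\geq0$, let $\Q_j$ be the family of half-open dyadic cubes of side
$2^{-j}$ that meet $K$. For $Q\in\Q_j$, let $3Q$ be the closed concentric
cube with three times the side. Then $\mu(3Q)\approx2^{-jd}$, and no point
lies in more than $4^n$ of these enlarged cubes. Thus
$\#\Q_j\lesssim2^{jd}$. If $j\geq1$, the parent $Q'\in\Q_{j-1}$ of $Q$
satisfies $3Q\subset3Q'$. For $u\in L_1(\mu)$ put
\[
u_Q:=\frac1{\mu(3Q)}\int_{3Q}u\,d\mu,\qquad
V_j(u):=\sum_{Q\in\Q_j}|u_Q-u_{Q'}|\quad(j\geq1).
\]

\begin{lem}\label{lem:V}
{\rm(a)} $V_j$ is a seminorm on $L_1(\mu)$, and
$V_j(u)\lesssim2^{jd}\|u\|_{L_1(\mu)}$.

{\rm(b)} Let $0<s\leq1$ and $0\leq k\leq j$. If $|u(x)-u(y)|\leq L|x-y|^s$ on
$K$ and $u$ vanishes outside a set $E$ with $\diam E\lesssim2^{-k}$, then
$V_j(u)\lesssim L\,2^{-js}\,2^{(j-k)d}$.
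\end{lem}

\begin{proof}
(a) By bounded overlap,
$\sum_{Q\in\Q_j}|u_Q|\lesssim2^{jd}\|u\|_{L_1(\mu)}$. The same holds for
$\Q_{j-1}$, and each cube has at most $2^n$ children.

(b) Each term of $V_j(u)$ is $\lesssim L2^{-js}$, and it vanishes unless
$3Q'$ meets $E$. The cubes $3Q$ for which this happens lie in a set of
diameter $\lesssim2^{-k}$, hence of measure $\lesssim2^{-kd}$. By bounded
overlap there are $\lesssim2^{(j-k)d}$ of them.
\end{proof}

\begin{lem}\label{lem:seq}
If a real sequence $(a_j)_{j\geq0}$ converges to $a$, then
\[
|a-a_{j-1}|\leq j^2\,|a_j-a_{j-1}|\qquad\text{for infinitely many }j.
\]
\end{lem}

\begin{proof}
Suppose the inequality fails for all $j>J\geq1$, and put $e_j:=|a-a_j|$. Then
$e_J>0$, and $e_j\geq(1-j^{-2})e_{j-1}$ for $j>J$ by the triangle inequality.
Since $\prod_{j\geq2}(1-j^{-2})=\frac12$, we get $e_j\geq e_J/2$ for all
$j>J$, which contradicts $e_j\to0$.
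\end{proof}

\subsection{Function spaces}\label{sub:spaces}

Throughout, $1\leq p\leq\infty$ and $0<q\leq\infty$. Fix a system of
compactly supported Daubechies wavelets of sufficiently high smoothness, with
scaling function $\psi_0$ and mother wavelets $\psi^l$, $1\le l\le 2^n-1$.
Let $\Psi_0$ consist of the functions $\psi_0(\cdot-m)$ and, for $k\geq1$,
let $\Psi_k$ consist of the functions $\psi^l(2^{k-1}\cdot-m)$, where
$m\in\Z^n$. For $\psi\in\Psi_k$ we have
\begin{equation}\label{eq:psi}
|\psi|\lesssim1,\quad|\nabla\psi|\lesssim2^k,\quad
\diam\operatorname{supp}\psi\lesssim2^{-k},\quad
\|\psi\|_{L_1(\mu)}\lesssim2^{-kd},
\end{equation}
and a cube of side $2^{-k}$ meets a bounded number of these supports. Hence
the set $\Psi_k(K)$ of those $\psi\in\Psi_k$ whose support meets $K$ has
$\lesssim2^{kd}$ elements.

As in \cite{CC}, we take the wavelet description of Besov spaces
\cite[Theorem 3.5]{Tri06} as their definition.

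\begin{defn}\label{def:B}
For $0\leq\sigma\leq n+1$, the space $B^\sigma_{pq}(\Rn)$ consists of the
sums $g=\sum_{k\geq0}\sum_{\psi\in\Psi_k}\lambda_\psi\psi$ for which the
quasi-norm
\[
\Big\|\Big(2^{k(\sigma-n/p)}\|\lambda\|_{\ell_p(\Psi_k)}\Big)_{k\geq0}
\Big\|_{\ell_q}
\]
is finite. The series converges unconditionally in $\mathcal{S}'(\Rn)$, and
its coefficients are determined by $g$.
\end{defn}

\begin{rem}\label{rem:unif}
For $0<\sigma<1$, $B^\sigma_{\infty\infty}(\Rn)$ is the space of bounded
functions that are H\"older continuous of exponent $\sigma$ on $\Rn$
\cite[Chapter 1]{Tri92}. If $g\in B^\sigma_{\infty\infty}(\Rn)$ with
$\sigma>0$, then $|\lambda_\psi|\lesssim2^{-k\sigma}$ on $\Psi_k$. The
expansion of $g$, summed level by level, therefore converges to $g$
uniformly.
\end{rem}

\begin{defn}
Let $0<s\leq1$ and $g\in B^{s+(n-d)/p}_{pq}(\Rn)$. For $p=\infty$ the
\emph{trace} $\tr_Kg$ is the restriction $g|_K$. For $p<\infty$ it is the
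limit in $L_p(\mu)$ of $\varphi_i|_K$, where $(\varphi_i)$ is any sequence of
Schwartz functions converging to $g$ in the larger space
$B^{(n-d)/p}_{p1}(\Rn)$. The set of all these traces is denoted by
$\mathbb{B}^s_{pq}(K)$.
\end{defn}

This is the usual definition (see \cite[Section 18]{Tri97} and
\cite[Subsection 2.2]{CC}). A continuous function on $K$ belongs to
$\mathbb{B}^s_{pq}(K)$ if it agrees $\mu$-a.e.\ with such a trace. We shall
need only that traces can be taken term by term.

\begin{lem}\label{lem:trace}
Let $0<s\leq1$, and let $g\in B^{s+(n-d)/p}_{pq}(\Rn)$ have coefficients
$\lambda_\psi$. Then
\[
\sum_{\psi\in\Psi_k(K)}|\lambda_\psi|\lesssim2^{k(d-s)}
\qquad\text{and}\qquad
\tr_Kg=\sum_{k\geq0}\sum_{\psi\in\Psi_k(K)}\lambda_\psi\,\psi|_K
\quad\text{in }L_1(\mu).
\]
\end{lem}

\begin{proof}
For any coefficients, H\"older's inequality gives
\[
2^{-kd}\sum_{\psi\in\Psi_k(K)}|\lambda_\psi|
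\lesssim2^{-kd/p}\|\lambda\|_{\ell_p(\Psi_k)}.
\]
For our $g$ the right-hand side is $\lesssim2^{-ks}$, which is the first
claim. Together with \eqref{eq:psi}, the same inequality shows that the
series in the statement converges absolutely in $L_1(\mu)$ and defines a
bounded linear map $T:B^{(n-d)/p}_{p1}(\Rn)\to L_1(\mu)$. By Remark
\ref{rem:unif}, $Tg=g|_K$ if $p=\infty$, and $T\varphi=\varphi|_K$ for every
Schwartz function $\varphi$. For $p<\infty$ it follows that
$Tg=\lim_i\varphi_i|_K=\tr_Kg$ in $L_1(\mu)$.
\end{proof}

\section{Main results and proofs}

For $0<s\leq1$ set
\[
H(d,s):=\min\{d+1-s,\,d/s\}=d+(1-s)\min\{1,d/s\}.
\]
All the upper bounds come from the following criterion.

\begin{prop}\label{pro:cover}
Let $0<s\leq1$, and let $f$ be a real continuous function on $K$ such that
\begin{equation}\label{eq:V}
V_j(f)\lesssim j\,2^{j(d-s)},\qquad j\geq1.
\end{equation}
Then $\dim_H\Gamma(f)\leq H(d,s)$. In particular, this bound holds for every
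$f\in\mathcal{C}^s(K)$.
\end{prop}

\begin{proof}
Given $x\in K$, let $Q_j\in\Q_j$ be the cube containing $x$. By continuity,
$f_{Q_j}\to f(x)$. Lemma \ref{lem:seq} then says that $(x,f(x))$ belongs to
the box $R_{Q_j}$ of \eqref{eq:box} for infinitely many $j$.

Fix $\alpha\in\{s,1\}$. Slice each $R_Q$, $Q\in\Q_j$, into at most
$1+2j^22^{j\alpha}|f_Q-f_{Q'}|$ boxes with base $Q$ and height at most
$2^{-j\alpha}$. As $\alpha\leq1$, the slices have diameter
$\lesssim2^{-j\alpha}$. As $\alpha\geq s$, their total number in generation
$j$ is at most
\[
\#\Q_j+2j^22^{j\alpha}V_j(f)\lesssim j^3\,2^{j(d+\alpha-s)}.
\]
So the $t$-th powers of the diameters of all the slices have a finite sum
whenever $\alpha t>d+\alpha-s$. Remark \ref{rem:dim}(a) gives
\[
\dim_H\Gamma(f)\leq\frac{d+\alpha-s}{\alpha},
\]
which is $d+1-s$ for $\alpha=1$ and $d/s$ for $\alpha=s$.

Finally, every $f\in\mathcal{C}^s(K)$ satisfies \eqref{eq:V}, by Lemma
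\ref{lem:V}(b) with $E=K$ and $k=0$.
\end{proof}

Next come the examples that give sharpness. Let $\theta=(\theta_{ij})$ be a
family of independent random variables, uniformly distributed on $[0,2\pi]$,
and write $\mathbb{E}$ for expectation.

\begin{thm}\label{thm:W}
Let $\rho>1$, $0<s<1$ and
\[
W_{s,\theta}(x):=\sum_{i=1}^n\sum_{j=0}^\infty
\rho^{-js}\cos(\rho^jx_i+\theta_{ij}),\qquad x\in\Rn.
\]
Then $W_{s,\theta}$ is bounded and H\"older continuous of exponent $s$ on
$\Rn$, and almost surely $\dim_H\Gamma(W_{s,\theta}|_K)=H(d,s)$.
\end{thm}

\begin{proof}
Boundedness is clear. Put $Z:=W_{s,\theta}(x)-W_{s,\theta}(y)$. Splitting the
sum where $\rho^j|x-y|$ passes $1$, we get
\[
|Z|\leq n\sum_{j\geq0}\rho^{-js}\min\{2,\rho^j|x-y|\}\lesssim|x-y|^s.
\]
By Proposition \ref{pro:cover}, only the lower bound remains to be proved.

We first recall Hunt's argument. Let $0<|x-y|\leq\rho^{-2}$. Choose $i$
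maximizing $h:=|x_i-y_i|$, and $k\geq0$ with
$\rho^{-3}<\rho^kh\leq\rho^{-2}$. For $j=k,k+1,k+2$, the term of $Z$ with
index $(i,j)$ has the law of $b_j\sin\theta_{ij}$, where
\[
b_j:=2\rho^{-js}\sin(\rho^jh/2)\approx|x-y|^s.
\]
The density $\pi^{-1}(1-z^2)^{-1/2}$, $|z|<1$, of $\sin\theta_{ij}$ is in
$L_{3/2}(\R)$, so the density of $b_j\sin\theta_{ij}$ has $L_{3/2}$-norm
$\approx b_j^{-1/3}$. By Young's inequality
$\|\phi_1*\phi_2*\phi_3\|_\infty\leq\prod_l\|\phi_l\|_{3/2}$, the sum of the
three terms has density $\lesssim|x-y|^{-s}$. So does $Z$, because its other
terms are independent of these three. Treating $|Z|\leq|x-y|^s$ and
$|Z|>|x-y|^s$ separately, we obtain
\begin{equation}\label{eq:moment}
\mathbb{E}|Z|^{-u}\lesssim|x-y|^{-su}\qquad\text{for each fixed }u\in(0,1).
\end{equation}

Now fix $\tau\in(0,1)$ and take $u:=\tau\min\{1,d/s\}$ and $t:=\tau H(d,s)$.
Then $0<u<1$ and $t-u+su=\tau d$. Since $su\leq\tau d$, also $u\leq t$. Hence
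\[
(|x-y|^2+Z^2)^{-t/2}\leq|x-y|^{u-t}\,|Z|^{-u},
\]
and by \eqref{eq:moment} the expectation of the right-hand side is
$\lesssim|x-y|^{-\tau d}$. Let $B$ be a ball of diameter $\rho^{-2}$ centred
in $K$, so that $\mu(B)>0$. Tonelli's theorem and \eqref{eq:energy} give
\[
\mathbb{E}\int_B\int_B(|x-y|^2+Z^2)^{-t/2}\,d\mu(x)\,d\mu(y)<\infty.
\]
Remark \ref{rem:dim}(b), applied to the image of $\mu|_B$ under
$x\mapsto(x,W_{s,\theta}(x))$, shows that the graph almost surely has
dimension at least $\tau H(d,s)$. Let $\tau\to1$ along a sequence.
\end{proof}

\begin{thm}\label{thm:Besov}
Let $1\leq p\leq\infty$, $0<q\leq\infty$ and $0<s\leq1$. Every real
continuous $f\in\mathbb{B}^s_{pq}(K)$ satisfies $\dim_H\Gamma(f)\leq H(d,s)$.
\end{thm}

\begin{proof}
It suffices to check \eqref{eq:V}. For $\psi\in\Psi_k(K)$, \eqref{eq:psi} and
Lemma \ref{lem:V} give
\[
V_j(\psi|_K)\lesssim2^{(j-k)d}\min\{1,2^{k-j}\}.
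\]
Here we use part (a) if $k>j$, and part (b), with exponent $1$ and
$L\approx2^k$, if $k\leq j$. Expand $f$ as in Lemma \ref{lem:trace}. Since
$V_j$ is a continuous seminorm on $L_1(\mu)$,
\begin{align*}
V_j(f)&\leq\sum_{k\geq0}\sum_{\psi\in\Psi_k(K)}|\lambda_\psi|\,V_j(\psi|_K)\\
&\lesssim2^{jd}\sum_{k\geq0}2^{-ks}\min\{1,2^{k-j}\}
\lesssim j\,2^{j(d-s)}.
\end{align*}
In the last sum, each term with $k\leq j$ is at most $2^{-js}$ because
$s\leq1$, and the remaining terms add up to $\lesssim2^{-js}$.
\end{proof}

\begin{cor}
Let $1\leq p\leq\infty$, $0<q\leq\infty$ and $0<s\leq1$. The supremum of
$\dim_H\Gamma(f)$ equals $H(d,s)$, both over $\mathcal{C}^s(K)$ and over the
real continuous functions in $\mathbb{B}^s_{pq}(K)$. In $\mathcal{C}^s(K)$ it
is attained.
\end{cor}

\begin{proof}
The upper bounds are Proposition \ref{pro:cover} and Theorem \ref{thm:Besov}.
For $s=1$ the zero function is extremal, since $\dim_HK\geq d=H(d,1)$. For
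$s<1$, Theorem \ref{thm:W} settles the case of $\mathcal{C}^s(K)$.

For $\mathbb{B}^s_{pq}(K)$, let $s<\sigma<1$ and choose $\theta$ so that
$F:=W_{\sigma,\theta}$ satisfies $\dim_H\Gamma(F|_K)=H(d,\sigma)$. By Remark
\ref{rem:unif}, $F$ is the uniform sum of its wavelet series, and
$|\lambda_\psi|\lesssim2^{-k\sigma}$ on $\Psi_k$. Discard the wavelets whose
supports miss $K$; this does not change the sum on $K$. As
$\#\Psi_k(K)\lesssim2^{kd}$, the remaining coefficients satisfy
\[
2^{k(s-d/p)}\|\lambda\|_{\ell_p(\Psi_k(K))}\lesssim2^{-k(\sigma-s)}.
\]
They therefore define an element of $B^{s+(n-d)/p}_{pq}(\Rn)$, whose trace is
$F|_K$ by Lemma \ref{lem:trace}. Thus $F|_K\in\mathbb{B}^s_{pq}(K)$, and
$H(d,\sigma)\to H(d,s)$ as $\sigma\to s$.
\end{proof}

\end{document}
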